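\documentclass[english]{smfart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemme}[equation]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title{Boundedness of nearby slopes via the \L ojasiewicz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Teyssier's theorem that the nearby slopes of a holonomic $\cD$-module are locally bounded. The proof uses neither resolution of turning points nor resolution of singularities. It works with the principal symbols of the equations of the module, and gives the bound $2\nu-1$, where $\nu$ is a \L ojasiewicz exponent for these symbols.
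\end{abstract}
\maketitle

Let $X$ be a complex manifold, let $\cM$ be a holonomic $\cD_X$-module and let $f$ be a holomorphic function. The nearby cycles $\psi_f\cM$ miss the irregular part of $\cM$. To detect it, Deligne \cite{Del} proposed to twist $\cM$ first by a connection in one variable. Following Teyssier \cite{Tey}, we call $r\in\mathbb{Q}_{\geq 0}$ a \textit{nearby slope of $\cM$ associated to $f$} if
$$
\psi_f(\cM\otimes f^{+}N)\neq 0
$$
for some germ $N$ of meromorphic connection at $0\in\CC$ whose only slope is $r$. The main theorem of \cite{Tey} bounds these numbers independently of $f$. It is the following

\begin{theorem}[Teyssier]\label{main}
Let $\cM$ be a holonomic $\cD_X$-module, or a complex with bounded holonomic cohomology. Every point of $X$ has a neighbourhood $U$ for which there is a constant $C>0$ such that, for all $f\in\cO_U$, the nearby slopes of $\cM$ associated to $f$ are at most $C$.
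\end{theorem}

Here $f$ may be defined on any open subset of $U$.

The proof in \cite{Tey} reduces to meromorphic connections by induction on the support. It then reduces to connections with good formal structure by the theorem of Kedlaya \cite{Ked} and Mochizuki \cite{Moc}, and follows the generic slopes through a suitable embedded resolution of $f^{-1}(0)$. The later estimates of Hu and Teyssier \cite[\S 3]{HT} also use Kedlaya's theorem. We know of no earlier proof that avoids it.

The purpose of this paper is to prove theorem \ref{main} without modifying $X$. The theorem reduces at once to modules with one generator, and for these we show

\begin{theorem}\label{effective}
Let $\cM=\cD_\Omega m$ be a non zero holonomic module on an open set $\Omega\subset\CC^n$, with characteristic variety $\Lambda\subset\Omega\times\CC^n$. Let $P_1,\dots,P_q$ be operators annihilating $m$ whose principal symbols $g_1,\dots,g_q$ have $\Lambda$ as common zero set. Let $U\subset\Omega$ be open, and let $\nu\geq 1$ be an integer such that, for some $c>0$,
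\begin{equation}\tag{$\ast$}\label{loj}
\dist((y,\xi),\Lambda)^{\nu}\leq c\max_j|g_j(y,\xi)|\qquad\text{for } y\in U,\ |\xi|\leq 1 .
\end{equation}
Then for all $f\in\cO_U$, the nearby slopes of $\cM$ associated to $f$ are at most $2\nu-1$.
\end{theorem}

This bound applies whether or not $\cM$ has turning points. It is not optimal, and it does not replace the finer bound of \cite[Theorem 2]{Tey} in the special case of good formal structure.

The proof has two parts, both concerning the ideal $J$ generated by the functions $g_j(y,df(y))$. The first is algebraic. After a twist by a connection of large slope, $g_j(y,df(y))$ becomes the dominant term of the equation $P_jm=0$. We deduce in \ref{criterion} that the twisted nearby cycles vanish for $r>2\nu-1$ if $f^\nu$ is integral over $J$. The second part is geometric. Since $\Lambda$ is conic and Lagrangian, the distance from $(y,df(y))$ to $\Lambda$ is at least $|f(y)|$ once $f$ is rescaled, see \ref{distance}. Together with \eqref{loj}, this gives the integral dependence. The bound is uniform because $f$ does not appear in \eqref{loj}.

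Both parts have precedents. Teyssier \cite[\S 2]{Tey} proves the vanishing of nearby cycles for exponentials of monomials by using explicit equations to push generators down the Kashiwara--Malgrange filtration, and \ref{criterion} carries this idea over to arbitrary equations. Proposition \ref{distance} is a quantitative form of the microlocal Bertini--Sard theorem \cite[8.3.12]{KS}. When $\Lambda$ is the zero section, it amounts to the classical fact that $f$ is integral over its Jacobian ideal, and we adapt the usual proof of that fact by analytic arcs.

\section{Notations and classical facts}
This section lists the results that we use without proof. We endow $\CC^n$ and $\CC^n\times\CC^n$ with their Euclidean norms, we put $\xi\cdot y=\sum\xi_jy_j$, and we identify $df$ with $(\partial_1f,\dots,\partial_nf)$.

\subsection{}\label{graph}
Let $\cM$ be a holonomic module near $x\in\CC^n$ and let $f\in\cO_x$ with $f(x)=0$. Let $t$ be the coordinate of $\CC$ and let $i:y\mapsto(y,f(y))$ be the graph embedding. The stalk of $i_+\cM$ at $(x,0)$ is $\bigoplus_{j\geq 0}\partial_t^j\cM_x\delta$, where for $m\in\cM_x$
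\begin{equation}\label{rules}
t(m\delta)=(fm)\delta,\qquad (\partial_j+(\partial_jf)\partial_t)(m\delta)=(\partial_jm)\delta .
\end{equation}
Let $N$ be a germ of meromorphic connection at $0$. By the projection formula, the stalk of $i_+(\cM\otimes f^+N)$ at $(x,0)$ is
$$
K:=(i_+\cM)_{(x,0)}\otimes_{\CC\{t\}}N .
$$
Functions and the $\partial_j$ act on the first factor, and $\partial_t$ acts by the Leibniz rule. We write $F_k\subset\cD_{\CC^n\times\CC,(x,0)}$ for the operators of order $\leq k$.

The \textit{Kashiwara--Malgrange filtration} \cite{MM} is an increasing exhaustive filtration $(V_b)_{b\in\mathbb{Z}}$ of $K$ such that
$$
tV_b\subset V_{b-1},\qquad F_kV_b\subset V_{b+k}\quad(k\geq 0),
$$
and the stalk $\psi_f(\cM\otimes f^+N)_x$ is $V_{-1}/V_{-2}$. The functor $\psi_f$ is exact on holonomic modules, and its values are supported in $f^{-1}(0)$. As $N$ is flat over $\CC\{t\}$, the functor $\cM\mapsto\psi_f(\cM\otimes f^+N)$ is exact too.

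\subsection{}\label{LT}
Suppose that the only slope of $N$ is $r>0$. By the Levelt--Turrittin theorem \cite{Lev}, there is $p\geq 1$ such that $\CC((t^{1/p}))\otimes N$ is a direct sum of modules $\mathcal{E}^{\varphi}\otimes R$, with $R$ regular and $\varphi$ of $t$-adic valuation $-r$. Hence it has a basis in which $\partial_t$ acts on coordinate vectors by
$$
\frac{d}{dt}+t^{-r-1}A,\qquad A\in \mathrm{GL}_{\rk N}(\CC[[t^{1/p}]]).
$$

\subsection{}\label{char}
Let $\cM=\cD m$ be holonomic. Locally on the base, its characteristic variety $\Lambda$ is the common zero set of the principal symbols of finitely many operators annihilating $m$ \cite[Ch.~2]{Kas}. Since $\Lambda$ is a closed conic Lagrangian analytic set, it lies in the union of the conormal bundles to the strata of a complex analytic stratification \cite[E.3]{HTT}. If $(z(s),\zeta(s))$ is a real analytic arc in $\Lambda$, then $z(s)$ stays in a single stratum for small $s>0$. For these $s$ we thus have
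\begin{equation}\label{isotropy}
\zeta(s)\cdot z'(s)=0 .
\end{equation}

\subsection{}\label{analytic}
We need three facts of local analytic geometry.
\begin{enumerate}
\item \textit{The \L ojasiewicz inequality} \cite{Loj}. Let $g_1,\dots,g_q$ be analytic functions on an open set $W$ of a Euclidean space, with common zero set $Z\neq\emptyset$. On each compact subset of $W$, we have $\dist(\cdot,Z)^\nu\leq c\max_j|g_j|$ for some $c>0$ and some integer $\nu\geq 1$.
\item \textit{Curve selection} \cite[\S 8.2]{KS}. If a point lies in the closure of a semianalytic set $S$, it is the value at $s=0$ of a real analytic arc which lies in $S$ for small $s>0$.
\item \textit{Integral dependence} \cite[\S 2]{LT}. Let $h,h_1,\dots,h_q\in\cO_x$ satisfy $|h|\leq c\max_j|h_j|$ near $x$. Then $h$ is \textit{integral} over $J=(h_1,\dots,h_q)$. This means that $h^p=\sum_{j=1}^{p}c_jh^{p-j}$ for some $p\geq 1$ and some $c_j\in J^j$.
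\end{enumerate}

\section{Nearby cycles and principal symbols}

\subsection{Lattices in dimension 1}
\begin{lemme}\label{lattices}
Let $N$ be a germ of meromorphic connection whose only slope is $r>0$. There is a decreasing exhaustive filtration $(N^a)_{a\in\RR}$ of $N$ by finitely generated $\CC\{t\}$-modules such that
\begin{enumerate}
\item $tN^a=N^{a+1}$ and $\partial_tN^{a+r+1}\subset N^a$ for all $a$;
\item $N^a=\partial_t^dN^{a+d(r+1)}+N^b$ for all $d\in\mathbb{N}$ and all $b\geq a$.
\end{enumerate}
\end{lemme}
\begin{proof}
For $e\in N$, let $\ord e$ be the least $t$-adic valuation of the coordinates of $e$ in the basis of \ref{LT}. Put $N^a:=\{e\in N : \ord e\geq a\}$. Since $r>0$ and $A$ is invertible, we have
$$
\ord\partial_te=\ord e-r-1 ,
$$
and (1) follows. Changing the basis changes $\ord$ by a bounded amount. Comparing with a basis of $N$ itself, we see that $N^a$ is free of rank $\rk N$ over $\CC\{t\}$.

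Put $a':=a+d(r+1)$ and take an integer $k\geq b-a$. By the formula above, $\partial_t^d$ induces an injective linear map $N^{a'}/N^{a'+k}\to N^a/N^{a+k}$. Both spaces have dimension $k\rk N$. So the map is onto, which gives (2).
\end{proof}

\subsection{Vanishing from integral dependence}
We keep the notations of \ref{graph}.

\begin{proposition}\label{criterion}
Suppose that $m$ generates $\cM_x$. Let $g_1,\dots,g_q$ be principal symbols of operators annihilating $m$, and let $J\subset\cO_x$ be the ideal generated by the functions $y\mapsto g_j(y,df(y))$. Suppose that $f^\nu$ is integral over $J$ for an integer $\nu\geq 1$. If the only slope of $N$ is $r>2\nu-1$, then
$$
\psi_f(\cM\otimes f^+N)_x=0 .
$$
\end{proposition}
\begin{proof}
Put $v:=m\delta$ and $w:=(r+1)/2$, so that $w>\nu\geq 1$. For $a\in\RR$, define
$$
G^a:=\sum_{k\geq 0}F_k\,(v\otimes N^{a+kw})\subset K .
$$
These $\cO_x$-modules decrease with $a$, and they satisfy
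\begin{equation}\label{shift}
F_k\,G^{a+kw}\subset G^a .
\end{equation}
For $e\in N$, the Leibniz rule gives
\begin{equation}\label{parts}
(\partial_t^jv)\otimes e=\sum_{l=0}^{j}(-1)^l\binom{j}{l}\,\partial_t^{j-l}(v\otimes\partial_t^le).
\end{equation}
By \eqref{rules}, $v$ generates the stalk of $i_+\cM$. So \eqref{parts} shows that $K$ is the union of the $G^a$. The next lemma is proved in \ref{proofgain}.

\begin{lemme}\label{gain}
We have $JG^a\subset G^{a+w}$ for all $a\in\RR$.
\end{lemme}

Write $f^{\nu p}=\sum_{j=1}^pc_jf^{\nu(p-j)}$ with $c_j\in J^j$. Take $e\in N^a$ and apply this relation to $v\otimes t^{-\nu p}e$. Since $fv=tv$, we obtain
$$
v\otimes e=\sum_{j=1}^pc_j\,(v\otimes t^{-\nu j}e)\in\sum_{j=1}^pJ^jG^{a-\nu j}\subset\sum_{j=1}^pG^{a+j(w-\nu)}=G^{a+w-\nu}.
$$
This holds for all $a$, so \eqref{shift} yields $G^a\subset G^{a+w-\nu}$ for all $a$. As $w>\nu$, the $G^a$ are all equal. Hence they are all equal to $K$.

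Since $N^0$ is finitely generated, $v\otimes N^0$ lies in some $V_b$. For $k,l\in\mathbb{N}$, the inequality $w\geq 1$ gives
$$
v\otimes N^{l+kw}\subset t^{l+k}(v\otimes N^0)\subset V_{b-l-k}.
$$
Therefore $K=G^l\subset V_{b-l}$ for all $l\in\mathbb{N}$. In particular $V_{-1}=V_{-2}=K$.
\end{proof}

\subsection{Proof of \ref{gain}}\label{proofgain}
Let $P$ be an operator of order $d$ annihilating $m$, with principal symbol $g$, and put $h(y):=g(y,df(y))$. It suffices to show that $hG^a\subset G^{a+w}$.

Substitute $\partial_j+(\partial_jf)\partial_t$ for $\partial_j$ in $P$. By \eqref{rules}, the resulting operator annihilates $v$. Expanding it in powers of $\partial_t$, we get
$$
h\,\partial_t^dv+\sum_{j<d}Q_j\partial_t^jv=0 ,
$$
where $Q_j\in\cD_{\CC^n,x}$ has order $\leq d-j$. We tensor this equation with $e\in N$ and use \eqref{parts}. This gives
$$
h\,(v\otimes\partial_t^de)\in\sum_{k=1}^{d}F_k\,(v\otimes\partial_t^{d-k}e).
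$$
Take $e\in N^{a+d(r+1)}$. For $1\leq k\leq d$, \ref{lattices} (1) gives
$$
\partial_t^{d-k}e\in N^{a+2kw}\subset N^{(a+w)+kw}.
$$
So $h(v\otimes\partial_t^de)\in G^{a+w}$. Since $h(v\otimes N^{a+w})$ also lies in $G^{a+w}$, we deduce from \ref{lattices} (2) that
\begin{equation}\label{generators}
h\,(v\otimes N^a)\subset G^{a+w}\qquad\text{for all } a .
\end{equation}
Now let $Q\in F_k$ and $u\in v\otimes N^{a+kw}$, and write
$$
hQu=Qhu+[h,Q]u .
$$
The first term lies in $G^{a+w}$ by \eqref{generators} and \eqref{shift}. The second is zero if $k=0$. If $k\geq 1$, it lies in $G^{a+w}$ because $[h,Q]\in F_{k-1}$ and $a+kw=(a+w)+(k-1)w$. This proves \ref{gain}. \qed

\section{Proof of theorems \ref{main} and \ref{effective}}

\subsection{Reduction to theorem \ref{effective}}
By the exactness recalled in \ref{graph}, a bound valid for the cohomology modules of a complex is valid for the complex, and bounds pass to finite direct sums and to quotients. A holonomic module is locally a finite sum of holonomic submodules $\cD m$. So for theorem \ref{main} we may assume that $\cM=\cD_\Omega m\neq 0$, where $\Omega$ is a coordinate neighbourhood of the given point on which there are operators $P_1,\dots,P_q$ as in \ref{char}.

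Let $U$ be a relatively compact open neighbourhood of this point in $\Omega$. The \L ojasiewicz inequality on the compact set $\overline{U}\times\{|\xi|\leq 1\}$ gives \eqref{loj}. Thus theorem \ref{main} follows from theorem \ref{effective}.

\subsection{The case of one generator}
We now prove theorem \ref{effective}. Let $x\in U$ and let $f\in\cO_x$ with $f(x)=0$. By \ref{criterion}, it suffices to show that $f^\nu$ is integral over the ideal $J$ generated by the $g_j(y,df(y))$. The $g_j$ are homogeneous in $\xi$, so this property is unchanged when $f$ is multiplied by a non zero constant. We may therefore assume that $|df(x)|<1$. In \ref{proofdistance} we prove the following

\begin{proposition}\label{distance}
If $f(x)=0$ and $|df(x)|<1$, then for all $y$ close enough to $x$,
$$
|f(y)|\leq\dist((y,df(y)),\Lambda).
$$
\end{proposition}

For $y$ close to $x$, we have $y\in U$ and $|df(y)|\leq 1$. So \ref{distance} and \eqref{loj} give
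$$
|f(y)|^\nu\leq c\max_j|g_j(y,df(y))| .
$$
By \ref{analytic} (3), $f^\nu$ is integral over $J$. This proves theorem \ref{effective}, and with it theorem \ref{main}. \qed

\subsection{Proof of \ref{distance}}\label{proofdistance}
Suppose that the statement fails. Then $(x,x,df(x))$ lies in the closure of the semianalytic set of triples $(y,z,\zeta)$ such that
$$
(z,\zeta)\in\Lambda,\qquad |y-z|^2+|df(y)-\zeta|^2<|f(y)|^2 .
$$
Curve selection gives a real analytic arc $(y(s),z(s),\zeta(s))$ which starts at this point and lies in this set for small $s>0$. The function $f(y(s))$ vanishes at $0$ but not identically. So there are $k\geq 1$ and $\alpha\neq 0$ with
$$
f(y(s))=\alpha s^k+O(s^{k+1}).
$$
The inequality defining the set forces
$$
y-z=\beta s^k+O(s^{k+1})\ \text{ with }|\beta|\leq|\alpha|,\qquad df(y)-\zeta=O(s^k).
$$
Since $\zeta\cdot z'=0$ by \eqref{isotropy}, we have
$$
\frac{d}{ds}f(y(s))=df(y)\cdot(y-z)'+(df(y)-\zeta)\cdot z' .
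$$
The last term is $O(s^k)$. Comparing the coefficients of $s^{k-1}$, we find $\alpha=df(x)\cdot\beta$. Hence
$$
|\alpha|\leq|df(x)|\,|\beta|<|\alpha| ,
$$
a contradiction. \qed

\end{document}
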